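\documentclass[aps,prc,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}

\title{Model-independent width of $\Theta^{+}$ from
$\gamma+D\to\Lambda+K+N$ and $\gamma+D\to\Sigma+K+N$ reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The total width $\Gamma$ of a narrow $KN$ resonance such as $\Theta^+$ can be obtained
from the $\gamma+D\to\Lambda(\Sigma)+K+N$ reactions with no model of the production
mechanism and without resolving the line. For a deuteron in a definite spin state, the
peak areas and the backgrounds of the beam-recoil cross sections form two $4\times4$
matrices, $V$ and $B$. We show that if $\det V\neq0$, then $-2/(\pi\Gamma)$ is an exact
double eigenvalue of $V^{-1}B$. This holds for any final-state interactions and for any
spin, parity, isospin and branching ratios of the resonance. We determine which
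polarization measurements fix $\Gamma$ at a given kinematic point, and we prove that,
without dynamical input, unresolved spectra with at most one polarized particle give only
a lower bound. In the rescattering model, we also eliminate the elementary
photoproduction amplitudes for an unpolarized target and obtain a test of spin and parity.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The existence of the pentaquark $\Theta^+$~\cite{DPP,LEPS} is not established, and most
dedicated searches have been negative~\cite{Hicks}. If the state exists, it is very
narrow. Belle found $\Gamma<0.64$ MeV~\cite{Belle}, and DIANA reported
$\Gamma=0.34\pm0.10$ MeV~\cite{DIANA}. Such widths lie below the mass resolution of
production experiments and have to be inferred from yields. In $KN$ formation this needs
the spin and the branching ratios~\cite{Cahn}. In production it has so far needed a
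reaction model. In a recent study of $\pi^-p\to K^-\Theta^+$, for instance, the conversion
from yield to width varies between model variants by more than an order of
magnitude~\cite{Xu}.

Guzey proposed the $\gamma+D\to\Lambda(\Sigma)+\Theta^+$ reactions as a way to reduce this
model dependence~\cite{Guzey04}. His cross section is the product of $\Gamma$, a nuclear
factor and the square of the coherent sum of the proton and neutron kaon photoproduction
amplitudes. It keeps one cut of the rescattering loop, takes the elementary amplitudes out
of the loop, neglects hyperon rescattering and assumes the quantum numbers of $\Theta^+$.
He later corrected the sign of the interference with the background and found that the
integrated signal nearly cancels~\cite{Guzey06}. CLAS saw no signal in this
channel~\cite{CLAS}. The most complete calculation known to us is that of
Laget~\cite{Laget}, which includes nonresonant $KN$ and $\Lambda N$ rescattering. Laget
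pointed out that the ratio of the peak area to the side bands measures $\Gamma$. The
coefficient in this relation is computed from a model. For $\Gamma=1$ MeV his signal
ranges from about zero to 15\%, depending on the parity and on the recoil momentum.

In this paper we show that, for a suitable polarization state, the coefficient is the pure
number $-\pi/2$, and that the data themselves identify this state. The resulting formula
for $\Gamma$ uses none of the approximations above. It also needs no elementary amplitudes
and no deuteron wave function. The price is a polarization measurement, and we prove that
one is unavoidable if no dynamical input is allowed.

Several ingredients are known. A resonance interfering with a single continuum can produce
a zero of the cross section~\cite{Fano}. Spin observables obey positivity and rank
constraints~\cite{Artru,WT}, which have been used to fix the $\Lambda$ decay
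parameter~\cite{Ireland}. Polarization data can separate compound from direct scattering
in energy-averaged nuclear cross sections~\cite{KW}. Interference has been proposed as a
tool for finding $\Theta^+$~\cite{ADP} and, with a calculated continuum, for bounding the
Higgs width~\cite{DixonLi}. To our knowledge, the exact determination of an unresolved
width from the rank constraint, and its converse, are new.

\section{$\gamma+D\to\Lambda(\Sigma)+\Theta^{+}$ polarized cross sections and the width}
\label{sec:main}

We consider $\gamma+D\to Y+K+N$, where $Y$ is $\Lambda$ or $\Sigma^0$ and $KN$ is $K^+n$
or $K^0p$. Let $W$ be the $KN$ invariant mass. The other kinematic variables, denoted
together by $\xi$, are held fixed. They can be taken as $E_\gamma$,
$t=(p_\gamma-p_Y)^2$, the hyperon azimuth and the kaon angles in the $KN$ rest frame.

We take the deuteron in a pure spin state, for example with projection $\mu=0$ on some
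axis. The target need not be fully polarized. Three settings with linearly independent
populations of $\mu=0,\pm1$ give the pure-state cross sections by linear combination.

The amplitude is then a $4\times2$ matrix ${\cal A}(W)$. Its rows label the spin states of
the photon and the hyperon, and its columns label the unobserved spin of the final
nucleon. We absorb the flux and phase-space factors into ${\cal A}$. The cross section for
a photon-hyperon polarization state $v\in\mathbb{C}^4$ is $v^\dagger\rho\,v$, where
$\rho={\cal A}{\cal A}^\dagger$. The sixteen real components of $\rho$ are measured with
linearly and circularly polarized photons and the self-analyzing hyperon decay.

Our only dynamical assumption is that the resonance is an isolated simple pole,
\begin{equation}
{\cal A}(W)=C(W)-\frac{\Gamma/2}{W-M+i\Gamma/2}\,F .
\label{eq:pole}
\end{equation}
Here $F$ is a constant matrix and $C(W)$ is analytic for $|W-M|<L$, with $L>\Gamma/2$.
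Thus $\xi$ should be chosen away from other singularities, such as the $\Sigma N$ cusp.
The matrices $C$ and $F$ are otherwise arbitrary. They include all rescattering, off-shell
effects, exchange currents and direct production of $\Theta^+$.

It follows from Eq.~(\ref{eq:pole}) that
\begin{equation}
\rho(W)=B(W)+\frac{1}{\pi}\,\frac{V\,\Gamma/2+U\,(W-M)}{(W-M)^2+\Gamma^2/4},
\label{eq:rho}
\end{equation}
where $B(W)$ is analytic for $|W-M|<L$ and $V$, $U$ are constant Hermitian matrices. The
matrix $V$ contains the peak areas, interference included, with dips counted as negative.
The matrix $U$ describes the part of the line that is odd in $W-M$. The matrix
$B\equiv B(M)$ is the smooth background under the line. These three matrices remain
measurable when the line is not resolved.

Setting $W=M$ in Eq.~(\ref{eq:rho}) gives
\begin{equation}
V+\frac{\pi\Gamma}{2}B=\frac{\pi\Gamma}{2}\,GG^\dagger,\qquad G\equiv{\cal A}(M).
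\label{eq:id}
\end{equation}
The right-hand side is positive semidefinite. Since $G$ has only two columns, it vanishes
on a subspace of dimension at least two. We call the states with $G^\dagger v=0$ dark.
Hence $-v^\dagger Vv\leq(\pi\Gamma/2)\,v^\dagger Bv$ for every $v$, with equality exactly
for the dark states. Provided that some dark state has $v^\dagger Bv>0$, we obtain our
main result,
\begin{equation}
\Gamma=\frac{2}{\pi}\,\max_{v^\dagger Bv>0}\ \frac{-\,v^\dagger Vv}{v^\dagger Bv}.
\label{eq:main}
\end{equation}
This relation is exact, including the energy dependence of the background.

In a dark state the cross section is a smooth function times
$(W-M)^2/[(W-M)^2+\Gamma^2/4]$. The line is a dip that reaches zero, so its area divided
by the background is fixed by its width alone. A dark state can always be chosen as a
product of a photon state and a hyperon state, because every two-dimensional space of
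complex $2\times2$ matrices contains a nonzero singular matrix.

The maximization can be done in closed form, with details given in Appendix~A. If
$\det V\neq0$, the eigenvalues of $V^{-1}B$ are
\begin{equation}
\frac{2}{\pi\Gamma}\,\{-1,\,-1,\,e_1,\,e_2\},\qquad |e_{1,2}|\leq2\eta+\eta^2 .
\label{eq:eig}
\end{equation}
The number $\eta$, defined in Eq.~(\ref{eq:eta}), measures the change of $C(W)$ over a
half-width. It vanishes for constant $C$, and it is $O(\Gamma)$ at fixed $C$ and $F$. For
$\eta<\sqrt2-1$ the proviso of Eq.~(\ref{eq:main}) is satisfied, and $-2/(\pi\Gamma)$ is
the eigenvalue of largest modulus. Taking the trace gives
\begin{equation}
\Gamma=-\frac{4}{\pi\Tr(V^{-1}B)}\left(1-\frac{e_1+e_2}{2}\right)
\simeq-\frac{4}{\pi\Tr(V^{-1}B)} .
\label{eq:trace}
\end{equation}
The measurement is overdetermined. Two eigenvalues must coincide and the other two must
nearly vanish. Moreover, the same $\Gamma$ must result for every $\xi$, deuteron state,
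hyperon and $KN$ charge channel.

The same data give the $\gamma+D\to Y+\Theta^+$ cross section, which interference
otherwise prevents one from reading off the peak area. For constant $C$, and for an
unpolarized beam on the chosen deuteron state,
\begin{equation}
{\rm Br}\,\frac{d\sigma^{\gamma+D\to Y+\Theta^+}}{d\xi}
\equiv\frac{\pi\Gamma}{4}\Tr FF^\dagger
=\frac12\Tr V+\frac{\pi\Gamma}{2}\left[\Tr B+{\rm Im}\Tr(UV^{-1}B)\right].
\label{eq:sigma}
\end{equation}
Here Br is the branching ratio into the observed $KN$ channel, and $d\xi$ refers to the
final-state variables.

The condition $\det V\neq0$ can be checked on the data. To see whether it should be
expected, we evaluate it for the graphs of Ref.~\cite{Guzey04}. In the $K^+n$ channel they
give
\begin{equation}
C=a_p\Psi,\qquad F=\tfrac12(a_p\pm a_n)\Phi .
\label{eq:model}
\end{equation}
Here $a_p$ and $a_n$ are the $4\times2$ amplitudes of $\gamma p\to YK^+$ and
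$\gamma n\to YK^0$, whose columns label the spin of the struck nucleon. The sign
corresponds to isospin 0 or 1. The matrix $\Psi$ is the deuteron wave function and $\Phi$
is the rescattering loop. With the $4\times4$ matrix $a=(a_p|a_n)$ we find
\begin{equation}
\det V=\left(\frac{\pi\Gamma}{4}\right)^4|\det a\,\det\Psi\,\det\Phi|^2 .
\label{eq:det}
\end{equation}
For the $S$-wave deuteron with $\mu=0$, the last two determinants are nonzero whenever the
wave function and the loop integral are nonzero, for any $J^P$. The phase of the loop
integral drops out. The cancellation found in Ref.~\cite{Guzey06} therefore cannot make
$V$ singular.

Reflection symmetry splits $a$ into two $2\times2$ blocks, one for each transversity of
the struck nucleon. Each block has a determinant of the form
$b^p_\parallel b^n_\perp-b^p_\perp b^n_\parallel$, where the subscripts give the photon
polarization relative to the production plane. Only $b^p_\parallel$ contains the
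charged-kaon pole. Thus $\det a$ could vanish identically only if a neutron amplitude
$b^n_\perp$ happened to vanish at that pole.

\section{Background estimates, incomplete polarization}
\label{sec:bg}

The matrices $V$ and $B$ follow from an ordinary side-band subtraction. Appendix~B bounds
the error of this subtraction uniformly over all symmetric resolution functions of a given
range, which may be much larger than $\Gamma$. An asymmetric resolution or a misplaced
mass window mixes $U$ into the estimate of $V$. For constant $C$ this does not affect
Eq.~(\ref{eq:main}) in first order, since $v^\dagger Uv=0$ for dark states.

For a Gaussian resolution with standard deviation $\sigma_W\gg\Gamma$, the observed
relative depth of the dip in a dark state is $\sqrt{\pi/8}\,\Gamma/\sigma_W$. With
$\sigma_W=5$ MeV this is about 12\% for $\Gamma=1$ MeV and 4\% for $\Gamma=0.34$ MeV,
whatever the mechanism. For comparison, the integrated unpolarized signal of
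Ref.~\cite{Guzey06} is 1--2\% for $\Gamma=1$ MeV before smearing. The rate in a dark state
is low, however, because there the background amplitude is only as large as the resonant
one.

Finite bins and an imperfect choice of $v$ produce an error of known sign. Take any trial
state $v(\xi)$ and let $\langle\dots\rangle$ be an average over $\xi$ with a positive
weight, such that $\langle v^\dagger Bv\rangle>0$. Equation~(\ref{eq:id}) gives
\begin{equation}
-\frac{2}{\pi}\frac{\langle v^\dagger Vv\rangle}{\langle v^\dagger Bv\rangle}
=\Gamma\left(1-\frac{\langle|G^\dagger v|^2\rangle}{\langle v^\dagger Bv\rangle}\right)
\leq\Gamma .
\label{eq:var}
\end{equation}
The deficit is quadratic in the distance of $v$ from the dark subspace, and hence in the
bin size. Events from the whole phase space can therefore be combined. A model such as
that of Ref.~\cite{Laget} may be used to choose $v(\xi)$. Its errors then enter only in
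second order and can only lower the estimate.

We next ask how much polarization information is necessary. Let $n$ be the number of spin
states whose density matrix is measured, and let $r$ be the number of spin states that are
summed or averaged over. Then ${\cal A}$ is an $n\times r$ matrix, and
Eqs.~(\ref{eq:rho}) and (\ref{eq:id}) still hold. The right-hand side of
Eq.~(\ref{eq:main}), read as a supremum, is always a lower bound on $\Gamma$. We denote it
by $\Gamma_{\rm low}$. For constant $C$ we prove three statements in Appendix~B.

\begin{enumerate}
\item[(i)] If $n>r$, then $\Gamma_{\rm low}=\Gamma$ for almost all $C$ and $F$. The
measurable condition ${\rm rank}\,V>r$ is sufficient.

\item[(ii)] If $n\leq r$, then at a given $\xi$ and for every $\Gamma'>\Gamma$ there is an
amplitude of the form (\ref{eq:pole}) with width $\Gamma'$ and the same $B$, $U$ and $V$.

\item[(iii)] If $2n\leq r$, this amplitude can be chosen with
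$F'=\sqrt{\Gamma/\Gamma'}\,F$ at every $\xi$. The two resonances then have the same
quantum numbers, decay distributions and production cross sections.
\end{enumerate}

The spectra in (ii) and (iii) differ only by convolution with a Lorentzian of full width
$\Gamma'-\Gamma$. They cannot be distinguished unless the line shape is measured to that
accuracy. Thus $n>r$ is the precise criterion at a given kinematic point.
Table~\ref{tab:pol} lists the cases. By (iii), unpolarized and single-polarization data
give no upper bound on $\Gamma$ even if $J^P$ and all angular distributions are known. Any
extraction from such data must restrict the amplitudes beyond Eq.~(\ref{eq:pole}), as the
models of Refs.~\cite{Guzey04,Guzey06,Laget} do.

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|}
\hline
Measured spins & $n$ & $r$ & Result\\
\hline
none & 1 & 24 & lower bound\\
any one particle & 2 or 3 & 12 or 8 & lower bound\\
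two of $\gamma$, $Y$, $N$ & 4 & 6 & lower bound\\
$\gamma$ and $Y$, with $D$ in a pure state & 4 & 2 & $\Gamma$\\
$D$ and one of $\gamma$, $Y$, $N$ & 6 & 4 & $\Gamma$\\
$\gamma$, $Y$ and $N$ & 8 & 3 & $\Gamma$\\
\hline
\end{tabular}
\caption{Information on an unresolved width that follows from Eq.~(\ref{eq:pole}) alone,
for generic amplitudes at one kinematic point.}
\label{tab:pol}
\end{table}

With some dynamical input, beam-recoil data on an unpolarized deuteron are also useful.
Suppose, as in Ref.~\cite{Guzey04}, that the hyperon does not rescatter and that $a_p$ and
$a_n$ can be treated as constants. Then $\rho=a\,\rho_{\rm nuc}\,a^\dagger$, where
$\rho_{\rm nuc}$ depends only on the deuteron wave function and the $KN$ interaction. If
$\det a\neq0$, the substitution $v\to a^\dagger v$ removes $a$ from $\Gamma_{\rm low}$.
Hence $\Gamma_{\rm low}$ is independent of both elementary amplitudes and of their
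relative phase, which were the main source of model dependence identified in
Ref.~\cite{Guzey04}.

For the graphs in Eq.~(\ref{eq:model}), with an $S$-wave deuteron and nonrelativistic
spins, the remaining factor can be calculated:
\begin{equation}
\frac{\Gamma_{\rm low}}{\Gamma}=\frac{d_0^2+d_1^2/9}{d_0^2+d_1^2},\qquad
d_0=\left(J+\tfrac12\right)P_l(\cos\theta),\qquad d_1=\sin\theta\,P_l'(\cos\theta).
\label{eq:jp}
\end{equation}
Here $l$ is the $KN$ orbital momentum. The angle $\theta$ is that of the kaon in the $KN$
rest frame, measured from the laboratory direction of the pair. The radial wave function,
the loop integral and the isospin have all cancelled. The value at $\theta=0$ is $\Gamma$,
and the dependence on $\theta$ distinguishes the assignments in Table~\ref{tab:jp}. By
contrast, the cross section of Ref.~\cite{Guzey04} does not depend on parity. Unlike
Eq.~(\ref{eq:main}), Eq.~(\ref{eq:jp}) is a model result. The deuteron $D$ wave and
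nonresonant rescattering will modify it at large nucleon momenta.

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
$J^P$ & $l$ & $\Gamma_{\rm low}/\Gamma$\\
\hline
$1/2^-$ & 0 & $1$\\
$1/2^+$ & 1 & $1-\frac89\sin^2\theta$\\
$3/2^+$ & 1 & $1-\frac89\sin^2\theta/(1+3\cos^2\theta)$\\
$3/2^-$ & 2 & $1-8\sin^2\theta\cos^2\theta/(1+3\cos^2\theta)$\\
\hline
\end{tabular}
\caption{The ratio in Eq.~(\ref{eq:jp}) for an unpolarized $S$-wave deuteron.}
\label{tab:jp}
\end{table}

\section{Conclusions and Discussion}

The $\gamma+D\to\Lambda(\Sigma)+K+N$ reactions determine the total width of a narrow $KN$
resonance with no reaction model. The width is $2/\pi$ times the largest ratio of dip area
to background over the beam-recoil polarization states, Eq.~(\ref{eq:main}). The same data
separate the production cross section from the interference term, Eq.~(\ref{eq:sigma}).

At a given kinematic point, such a determination is possible for generic amplitudes if and
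only if the measured spin states outnumber the unobserved ones. This criterion uses only
the pole form of the amplitude, so it applies to any isolated resonance in an exclusive
reaction.

The method requires an observed signal. A null result is compatible with $F=0$ and limits
$\Gamma$ only through a production model, so we obtain no new numerical limit on
$\Theta^+$. We have not analyzed data or estimated counting rates. A measurement with a
polarized beam, a polarized target and hyperon polarimetry would be considerably harder
than the search of Ref.~\cite{CLAS}. Equation~(\ref{eq:var}) eases this by allowing all
kinematic bins to be pooled.

\section*{Appendix A}

Here we derive Eqs.~(\ref{eq:rho}) and (\ref{eq:eig})--(\ref{eq:det}). We write
$z=\pi\Gamma/2$ and $W_R=M-i\Gamma/2$, and $\|\cdot\|$ is the operator norm.

The analytic continuation of $\rho$ off the real axis is
${\cal A}(W)[{\cal A}(W^*)]^\dagger$. Its only singularities in $|W-M|<L$ are simple poles
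at $W_R$ and $W_R^*$, with Hermitian conjugate residues. Subtracting them gives
Eq.~(\ref{eq:rho}), in which the residue at $W_R$ is $(U+iV)/(2\pi)$. Put
$\tilde C=C(W_R^*)$. Since ${\cal A}(W_R^*)=\tilde C+iF/2$, we have
\begin{equation}
U+iV=-2z\,F\left(\tilde C+\tfrac i2F\right)^\dagger .
\end{equation}
With $\tilde G=\tilde C+iF$, the Hermitian and anti-Hermitian parts are
\begin{align}
U&=-z\,(F\tilde C^\dagger+\tilde CF^\dagger)
=iz\,(\tilde G\tilde C^\dagger-\tilde C\tilde G^\dagger),\label{eq:U}\\
V&=z\,(FF^\dagger+iF\tilde C^\dagger-i\tilde CF^\dagger)
=z\,(\tilde G\tilde G^\dagger-\tilde C\tilde C^\dagger).\label{eq:V}
\end{align}
For constant $C$ one has $\tilde G=G$ and $B=CC^\dagger$. Equation~(\ref{eq:U}) then shows
that $v^\dagger Uv=0$ for dark $v$.

Define the $4\times4$ matrices $T=(\tilde G|\tilde C)$ and $S={\rm diag}(1,1,-1,-1)$, so
that $V=zTST^\dagger$. If $\det V\neq0$, then $T$ is invertible and $V$ has two positive
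and two negative eigenvalues. Let
\begin{equation}
h=T^{-1}\left[C(M)-C(W_R^*)\right],\qquad \eta=\|h\|,
\label{eq:eta}
\end{equation}
and let $h_1$ be the upper $2\times2$ block of $h$. Since $G=C(M)+iF$, we have
$T^{-1}G=\binom{1}{0}+h$. Therefore
\begin{equation}
z\,G^\dagger V^{-1}G=1+E,\qquad E=h_1+h_1^\dagger+h^\dagger Sh,\qquad
\|E\|\leq2\eta+\eta^2 .
\label{eq:E}
\end{equation}
By Eq.~(\ref{eq:id}), $V^{-1}B=V^{-1}GG^\dagger-1/z$. The eigenvalues of
$V^{-1}GG^\dagger$ are those of $G^\dagger V^{-1}G$ together with two zeros. This proves
Eq.~(\ref{eq:eig}), with $e_{1,2}$ the eigenvalues of $E$, and hence Eq.~(\ref{eq:trace}).

If $\eta<\sqrt2-1$, then $\|E\|<1$. By Eq.~(\ref{eq:E}), the form $V$ is positive definite
on the plane spanned by the columns of $V^{-1}G$. The $V$-orthogonal complement of this
plane is the dark subspace. Since $V$ has signature $(2,2)$, it is negative definite
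there. Every nonzero dark state thus has $v^\dagger Bv=-v^\dagger Vv/z>0$, as required in
Eq.~(\ref{eq:main}).

Now let $C$ be constant. The matrix $Q=-zBV^{-1}=T\,{\rm diag}(0,0,1,1)\,T^{-1}$ satisfies
$QG=0$ and $QC=C$. Equation~(\ref{eq:U}) gives $UQ^\dagger=izGC^\dagger$, that is,
$GC^\dagger=iUV^{-1}B$. Since $F=-i(G-C)$ and $GG^\dagger=B+V/z$,
\begin{equation}
FF^\dagger=\frac{V}{z}+2B-i\,(UV^{-1}B-BV^{-1}U).
\end{equation}
The squared modulus of the pole factor in Eq.~(\ref{eq:pole}) integrates over $W$ to $z$.
Taking the trace and averaging over the two photon states gives Eq.~(\ref{eq:sigma}).

For the model of Eq.~(\ref{eq:model}),
\begin{equation}
(C|F)=a\begin{pmatrix}\Psi&\Phi/2\\0&\pm\Phi/2\end{pmatrix}.
\end{equation}
Together with $\det V=z^4|\det T|^2=z^4|\det(C|F)|^2$, this gives Eq.~(\ref{eq:det}).

It remains to find the spin structure of $\Phi$ for an $S$-wave deuteron. Let ${\bf n}'$
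and ${\bf n}$ be the kaon directions in the $KN$ rest frame before and after rescattering.
Let $\hat{\bf q}$ be the laboratory direction of the pair. The projector on the $(l,J)$
partial wave has the kernel ${\cal D}({\bf n},{\bf n}')/(4\pi)$, where
\begin{equation}
{\cal D}({\bf n},{\bf n}')=\left(J+\tfrac12\right)P_l({\bf n}\cdot{\bf n}')
\pm i\,\boldsymbol\sigma\cdot({\bf n}\times{\bf n}')\,P_l'({\bf n}\cdot{\bf n}').
\end{equation}
The sign depends on $J-l$ and will not matter. This kernel is a spherical harmonic of
degree $l$ in ${\bf n}'$. The deuteron wave function in the loop depends on ${\bf n}'$
only through ${\bf n}'\cdot\hat{\bf q}$. By the addition theorem, the angular integral is
proportional to
${\cal D}\equiv{\cal D}({\bf n},\hat{\bf q})=d_0+id_1\,\boldsymbol\sigma\cdot{\bf m}$,
where ${\bf m}$ is a unit vector normal to ${\bf n}$ and $\hat{\bf q}$. Hence
\begin{equation}
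\Psi_{s_1s_2}=\psi\,\langle s_1s_2|1\mu\rangle,\qquad
\Phi_{s_1s_2}=\phi\,\langle s_1s_2|{\cal D}|1\mu\rangle .
\label{eq:PsiPhi}
\end{equation}
Here $s_1$ is the spin of the struck nucleon, and ${\cal D}$ acts on the spin $s_2$ of the
other nucleon. The number $\psi$ is the radial wave function. The complex number $\phi$
contains the whole loop integral, including its dispersive part.

For $\mu=0$ we obtain $|\det\Psi|=|\psi|^2/2$ and $|\det\Phi|=|\phi|^2(d_0^2+d_1^2)/2$.
Finally, $d_0^2+d_1^2>0$, because the zeros of $P_l$ are simple and lie inside $(-1,1)$.

\section*{Appendix B}

Here we bound the error of the side-band subtraction, prove statements (i)--(iii) and
derive Eq.~(\ref{eq:jp}).

Put $x=W-M$. The observed spectrum is the convolution $\rho_{\rm obs}=g*\rho$, where $g$
is any even probability density that vanishes for $|x|>s$. Choose $s<\Delta_0<\Delta<L-s$
and an integer $k\geq0$. Take two bounded even weights $w_V$ and $w_B$ that vanish for
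$|x|>\Delta$ and satisfy
\begin{equation}
w_V=1,\quad w_B=0\quad(|x|\leq\Delta_0),\qquad
\int w_V\,x^jdx=0,\quad\int w_B\,x^jdx=\delta_{j0}\quad(0\leq j\leq k).
\end{equation}
Such weights exist because their values on the side bands $\Delta_0<|x|\leq\Delta$ are
free. The estimates are $\hat V=\int w_V\rho_{\rm obs}\,dx$ and
$\hat B=\int w_B\rho_{\rm obs}\,dx$.

We move the convolution onto the weights and insert Eq.~(\ref{eq:rho}). The functions
$g*w_V$ and $g*w_B$ are even, so the $U$ term drops out. They equal 1 and 0, respectively,
for $|x|\leq\Delta_0-s$. The area of the normalized Lorentzian outside this interval is at
most $\epsilon_1=\Gamma/[\pi(\Delta_0-s)]$.

Let $b$ bound $\|B(W)\|$ for $|W-M|<L$, and put $\tau=(\Delta+s)/L$. By Cauchy's
estimates, $B(W)$ differs from its Taylor polynomial of degree $k$ by at most
$b\epsilon_2$ for $|x|\leq\Delta+s$, where $\epsilon_2=\tau^{k+1}/(1-\tau)$. This
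polynomial contributes zero to $\hat V$. To $\hat B$ it contributes its average over $g$,
which differs from $B$ by at most $bs^2/(L^2-s^2)$. Hence
\begin{align}
\|\hat V-V\|&\leq(1+\sup|w_V|)\,\epsilon_1\|V\|+b\,\epsilon_2\int|w_V|\,dx,\nonumber\\
\|\hat B-B\|&\leq\sup|w_B|\,\epsilon_1\|V\|+b\,\epsilon_2\int|w_B|\,dx
+\frac{b\,s^2}{L^2-s^2}.
\end{align}
Neither the shape of $g$ nor the ratio $s/\Gamma$ appears. As in any search for a narrow
line, the background must be smooth enough for the $\epsilon_2$ term to be small compared
with the peak area.

In the rest of this appendix $C$ is constant, so that $B=CC^\dagger$ and
$V=z(GG^\dagger-CC^\dagger)$.

\emph{Proof of (i).} Suppose that every dark state has $C^\dagger v=0$. Then the columns
of $C$ lie in the span of the columns of $G$, and ${\rm rank}\,V\leq r$. Therefore
${\rm rank}\,V>r$ guarantees a dark state with $v^\dagger Bv>0$, and
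$\Gamma_{\rm low}=\Gamma$. The condition ${\rm rank}\,V\leq r$ is a set of polynomial
equations in the real and imaginary parts of $C$ and $G$. For $n>r$ they do not hold
identically: take $G$ with orthonormal columns, and $C\neq0$ with columns orthogonal to
them. Their solutions thus form a set of measure zero.

\emph{Proof of (ii).} With $y=2(W-M)/\Gamma$, Eq.~(\ref{eq:rho}) reads
\begin{equation}
(1+y^2)\,\rho=H_\Gamma(y)\equiv(1+y^2)B+\frac{2}{\pi\Gamma}(V+yU).
\end{equation}
Thus $H_\Gamma(y)$ is positive semidefinite for all real $y$. For $\Gamma'>\Gamma$, so is
\begin{equation}
H_{\Gamma'}(y)=\frac{\Gamma}{\Gamma'}H_\Gamma(y)
+\left(1-\frac{\Gamma}{\Gamma'}\right)(1+y^2)B .
\end{equation}
We use the matrix Fej\'er--Riesz theorem~\cite{HS}: a Hermitian $n\times n$ matrix
polynomial that is positive semidefinite on the real line equals $P(y)P(y)^\dagger$ for
some $n\times n$ matrix polynomial $P$. Taking the trace shows that, for $H_{\Gamma'}$,
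the degree of $P$ is at most one. Write $P=C'y+G'$ and append $r-n$ zero columns. With
$y'=2(W-M)/\Gamma'$, the amplitude
\begin{equation}
{\cal A}'=\frac{C'y'+G'}{y'+i}=C'-\frac{\Gamma'/2}{W-M+i\Gamma'/2}\,(iC'-G')
\end{equation}
has the form (\ref{eq:pole}). It satisfies
${\cal A}'{\cal A}'^\dagger=H_{\Gamma'}(y')/(1+y'^2)$, which is Eq.~(\ref{eq:rho}) with
width $\Gamma'$ and the original $B$, $U$ and $V$.

\emph{Proof of (iii).} Put $\lambda=\sqrt{\Gamma/\Gamma'}$ and $F'=\lambda F$. By
Eqs.~(\ref{eq:U}) and (\ref{eq:V}), it suffices to find $C'$ with
$C'C'^\dagger=CC^\dagger$ and $FC'^\dagger=\lambda FC^\dagger$. Let $\Pi$ be the
orthogonal projector in $\mathbb{C}^r$ onto the span of the columns of $F^\dagger$. Then
$F\Pi=F$, and the kernel of $\Pi$ has dimension at least $r-n\geq n$. The matrix
$C(1-\lambda^2\Pi)C^\dagger$ is positive semidefinite and has rank at most $n$. It can
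therefore be written as $XX^\dagger$, where $X$ is an $n\times r$ matrix with $X\Pi=0$.
The choice $C'=\lambda C\Pi+X$ has both required properties. The construction is made
separately at each $\xi$, with the same $\lambda$.

\emph{Derivation of Eq.~(\ref{eq:jp}).} For an unpolarized deuteron, $\Psi$ and $\Phi$ in
Eq.~(\ref{eq:PsiPhi}) become $2\times6$ matrices with column index $(\mu,s_2)$ and an
extra factor $1/\sqrt3$. The sum over $\mu$ gives the triplet projector
$(3+\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2)/4$. The trace over $s_2$ then yields
\begin{equation}
\Psi\Psi^\dagger=\frac{|\psi|^2}{2},\qquad
\Phi\Phi^\dagger=\frac{|\phi|^2}{2}(d_0^2+d_1^2),\qquad
\Phi\Psi^\dagger=\frac{\phi\psi^*}{2}
\left(d_0+\frac i3d_1\,\boldsymbol\sigma_1\cdot{\bf m}\right).
\label{eq:gram}
\end{equation}
If $\det a\neq0$, the row vectors $\alpha=v^\dagger a_p$ and
$\beta=v^\dagger(a_p\pm a_n)/2$ can be varied independently. Hence
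\begin{equation}
\frac{\Gamma_{\rm low}}{\Gamma}
=1-\min_{\alpha\neq0,\ \beta}\frac{|\alpha\Psi+i\beta\Phi|^2}{|\alpha\Psi|^2}
=\max_{\alpha\neq0}
\frac{\alpha\Psi\Phi^\dagger(\Phi\Phi^\dagger)^{-1}\Phi\Psi^\dagger\alpha^\dagger}
{\alpha\Psi\Psi^\dagger\alpha^\dagger},
\end{equation}
where the minimum over $\beta$ is an orthogonal projection. By Eq.~(\ref{eq:gram}), the
last ratio equals $(d_0^2+d_1^2/9)/(d_0^2+d_1^2)$ for every $\alpha$, which is
Eq.~(\ref{eq:jp}).

\end{document}
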